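\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{expl}{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\M}{\mathbb{M}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\FC}{\widetilde{Z}}
\newcommand{\vHom}{\widetilde{\Hom}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title{The collapse of $k$-dependence for groups of finite rank}
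\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Mekler's construction, Chernikov and Hempel found for every $k$ a pure group whose theory is simple and strictly $k$-dependent. We prove that this hierarchy collapses in finite rank. If a group of finite $\SU$-rank is definable in a supersimple theory which is $k$-dependent for some $k$, then its quotient by the FC-centre is stable. As a pure group it is $2$-dependent, and it becomes stable modulo a finite normal subgroup. Hence no construction of pure groups can preserve both $k$-dependence and finiteness of the rank. Without any assumption on the rank, we show that an absolutely connected group in a simple $k$-dependent theory has a unique generic type, and that so does every infinite field.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's $k$-dependent theories \cite{Sh} form an increasing chain of classes, starting with NIP for $k=1$. A theory is \emph{strictly $k$-dependent} if $k$ is the least level containing it. Chernikov and Hempel \cite{CH} showed that every level contains a pure group with a simple theory, by applying Mekler's construction \cite{Me} to random hypergraphs (that it preserves simplicity is shown in \cite{Bau}). Countably categorical strictly $k$-dependent groups were found later in \cite{EMRS}.

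Mekler's groups are large, since one element can code any finite number of vertices of the underlying graph. This prompted the question in \cite{CH} whether the construction preserves finite burden, which was answered in \cite{BPT}. One may ask more generally whether randomness of high arity can occur in a pure group of finite rank, by any construction at all. It does occur in arity two.

\begin{expl}\label{ex}
Let $p$ be an odd prime and let $G$ be an infinite extra-special group of exponent $p$. The commutator induces a non-degenerate alternating form on $G/Z(G)$ with values in $Z(G)\cong\mathbb{Z}/p$. The theory of $G$ is supersimple of $\SU$-rank $1$ and strictly $2$-dependent (see \cite{MS,He} and \cite[Example 1]{CH}). The pure group $G/Z(G)$ is stable.
\end{expl}

Our main result says that finite groups of commutators, as in this example, are the only source of instability for pure $k$-dependent groups of finite rank. We write $\FC(G)$ for the \emph{FC-centre} of $G$, the subgroup of elements with finitely many conjugates.

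\begin{theorem}\label{main}
Let $T$ be supersimple and $k$-dependent for some $k$, and let $G$ be a definable group of finite $\SU$-rank.
\begin{enumerate}
\item The group $G/\FC(G)$, with all the structure induced by $T$, is stable.
\item The pure group $G$ is $2$-dependent.
\item For some finite normal subgroup $F$ of $G$, the pure group $G/F$ is stable.
\end{enumerate}
\end{theorem}

So a pure group of finite $\SU$-rank is stable, or strictly $2$-dependent, or has the $k$-independence property for every $k$. If it interprets the random $3$-hypergraph, it falls under the last case. By Example \ref{ex}, the number $2$ is optimal and $F$ cannot be omitted. The groups of \cite{CH} show that (2) fails in general simple theories. Purity is also needed in (2), as vector spaces over a finite field with a generic alternating $k$-linear form show (see \cite{CH3}).

The proof starts from a result valid in all simple theories: an absolutely connected $k$-dependent group has only one generic type (Theorem \ref{unique}). This has a consequence for fields. It was conjectured in \cite{CH} that no field with a simple theory is strictly $k$-dependent for $k\geq 2$, and Hempel \cite{He} had treated the PAC case. The conjecture is now in doubt. A stable field of characteristic $0$ which is not algebraically closed is constructed in \cite{CFTTWY}, from an announced proof of the geometric Lang conjecture, and a variant defining an arbitrary graph is announced there. We show that the conjecture holds generically: every infinite field definable in a simple $k$-dependent theory has a unique generic type (Corollary \ref{fields}). We do not decide the conjecture itself, nor whether Theorem \ref{main}(2) extends to $\operatorname{NTP}_2$ groups of finite burden.

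Several of our arguments have older models. The induction in Theorem \ref{unique} imitates the way independence along finite sums is obtained in topological dynamics (see \cite{DDMSY}), with a theorem of Pillay, Scanlon and Wagner \cite{PSW} in place of weak mixing. Producing the $k$-independence property from products of $k$ independent scalars goes back to \cite{He}, and connected components of $k$-dependent groups are studied in \cite{CH2}. Endomorphisms modulo finite groups were used for supersimple groups by Evans and Wagner \cite{EW}. The last section is modelled on the Baur--Monk theorem for modules \cite{Baur}, with stable quotients in the role of finite ones.

Section \ref{sec:prelim} collects what we need about stable types and groups in simple theories. Section \ref{sec:generic} deals with generic types. We prove Theorem \ref{main}(1) in Section \ref{sec:structure}. In Section \ref{sec:collapse} we deduce (2) and (3) and state some open problems.

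\section{Preliminaries on stable types and groups}\label{sec:prelim}

We work in a monster model $\M$ of a complete simple theory $T=T^{\mathrm{eq}}$, and write $\ind$ for forking independence. Definable means definable with parameters. Parameter sets and models are small, and a family is \emph{bounded} if its cardinality is small. Our general reference is \cite{Wa}.

\begin{defn}
A formula $\varphi(x;y_0,\dots,y_{k-1})$ has the \emph{$k$-independence property} if for every $n$ there are tuples $(a_{j,i}:j<k,\,i<n)$ such that each subset of $n^k$ has the form
$$\{(i_0,\dots,i_{k-1}):\ \models\varphi(b;a_{0,i_0},\dots,a_{k-1,i_{k-1}})\}$$
for some $b$. A theory with no such formula is \emph{$k$-dependent}.
\end{defn}

\subsection*{Stable types}
A type or definable set is \emph{stable} if there are no realizations $(a_i:i<\omega)$ of it, arbitrary tuples $(b_j:j<\omega)$ and formula $\varphi$ with $\models\varphi(a_i,b_j)\Leftrightarrow i<j$. By Ramsey's theorem, an $A$-definable set is stable if and only if all the types over $A$ concentrating on it are. As for theories, stability can be tested by counting types (see e.g.\ \cite{ACP}).

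\begin{fact}\label{count}
A type $p$ over $A$ is stable if and only if, for some $\kappa\geq|A|+|T|$, it has at most $\kappa$ extensions to each $B\supseteq A$ of size $\kappa$. In that case every $\kappa=\kappa^{|T|}\geq|A|+|T|$ has this property.
\end{fact}

\begin{lemma}\label{stable}
\begin{enumerate}
\item If $\tp(a/A)$ and $\tp(b/Aa)$ are stable, then so are $\tp(ab/A)$ and $\tp(b/A)$.
\item Along an indiscernible sequence of realizations of a stable type, the truth value of any formula with parameters is constant outside a finite set.
\item If $A\subseteq B$, $a\ind_AB$ and $\tp(a/B)$ is stable, then $\tp(a/A)$ is stable.
\item A stable type over a model is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Fact \ref{count}. For (2), if both truth values occur infinitely often, then for each $n$ there are $n$ occurrences of one of them followed by $n$ of the other. By indiscernibility this gives the order property.

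For (3), let $(a_ib_i:i<\omega)$ be an $A$-indiscernible witness to instability with $a_0=a$. As $\tp(B/Aa)$ does not divide over $A$, there is $B'$ with $a_iB'\equiv_AaB$ for all $i$. So a conjugate of $\tp(a/B)$ is unstable.

For (4), suppose two non-forking extensions disagree on $\varphi(x,b)$. The independence theorem, applied along a Morley sequence in the type of $b$, gives the independence property for $\varphi$ with $x$ in the given type.
\end{proof}

In particular, stable definable sets are closed under finite unions, products, definable images and finite covers.

\subsection*{Groups}
For a type-definable group $G$, let $G^{00}_B$ be its smallest $B$-type-definable subgroup of bounded index. Recall that generic types are preserved by non-forking extension and by translation. A type is generic if and only if all its formulas are, and the non-generic formulas form an ideal. When $\SU(G)$ is finite, the generic types are those of rank $\SU(G)$, and a definable subgroup has finite index if and only if it has rank $\SU(G)$.

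\begin{fact}\label{simplegroups}
\begin{enumerate}
\item \cite[Proposition 2.2]{PSW} Let $G=G^{00}_M$ be type-definable over a model $M$, and let $q,q',r$ be generic types of $G$ over $M$. Then there are $x\models q$ and $h\models r$ with $x\ind_Mh$ and $hx\models q'$.
\item \cite[Chapter 4]{Wa} In a uniformly definable family of subgroups of a definable group, there is a bound on the finite indices which occur.
\item (Schlichting's theorem, \cite[Section 4.2]{Wa}) Given a uniformly definable family of uniformly commensurable subgroups of a definable group, some definable subgroup is commensurable with them and invariant under all automorphisms of the group preserving the family.
\end{enumerate}
\end{fact}

By (2), if $G$ is definable then $\FC(G)$ is definable and its elements have boundedly many conjugates. So its derived subgroup $\FC(G)'$ is finite, by a theorem of B.~H.~Neumann \cite{Ne}. The next lemma is a standard variation on that theorem.

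\begin{lemma}\label{neumann}
A definable group $G$ has definable normal subgroups $F\leq Z\leq G_0$ such that $F$ is finite, $Z$ has finite index in $\FC(G)$, $G_0$ has finite index in $G$, $[Z,G_0]\leq F$ and $[F,G_0]=1$.
\end{lemma}

\begin{proof}
Let $A=\FC(G)/\FC(G)'$, written additively. Let $G_1$ be the definable subgroup of those $g\in G$ for which $C_A(g)$ has finite index in $A$. Working over a model, take $a$ generic in $A$, and $g$ generic in $C_G(a)$ over $a$. Then $a$ is generic over $g$, so $g\in G_1$. As $g$ is generic in $G$, the index of $G_1$ is finite.

Choose $a_0\in A$ whose $G_1$-orbit $\{a_0^{g_1},\dots,a_0^{g_m}\}$ has maximal size. Put $A_2=\bigcap_iC_A(g_i)$ and $G_2=C_{G_1}(a_0)$. For $a\in A_2$, the $m$ elements $a_0^{g_i}+a$ exhaust the orbit of $a_0+a$. Hence for $g\in G_2$ the subgroup $\{a^g-a:a\in A_2\}$ lies in the finite set $\{a_0^{g_i}-a_0:i\leq m\}$. These subgroups and their $G$-conjugates generate a finite subgroup $\Phi$ of $A$.

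Let $F_2$ and $Z_2$ be the preimages of $\Phi$ and $A_2+\Phi$ in $\FC(G)$. Let $G_0$ be the normal core of $G_2\cap C_G(F_2)$. Then $[Z_2,G_0]\leq F_2\leq Z_2$, so $Z_2$ has finitely many conjugates. Take $Z=G_0\cap\bigcap_gZ_2^g$ and $F=G_0\cap F_2$.
\end{proof}

For the rest of this section $T$ is supersimple.

\begin{fact}\label{super}
Let $G$ be a group of finite $\SU$-rank defined over a model $M$.
\begin{enumerate}
\item \cite[Section 5.5]{Wa} A type-definable subgroup of $G$ is an intersection of boundedly many definable subgroups.
\item \cite[Section 5.1]{Wa} If $0<\SU(g/M)<\omega$, then there are a model $B\supseteq M$ with $g\ind_MB$ and $c\in\acl(Bg)$ with $\SU(c/B)=1$.
\item \cite[Section 4.6]{Wa} Let $\Sigma$ be an invariant family of types. Suppose that, over some $B\supseteq M$, a generic element of $G$ forks with a realization of a type in $\Sigma$ over $B$. Then $G$ has a type-definable normal subgroup $N$ of unbounded index such that $G/N$ is almost $\Sigma$-internal.
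\item (Indecomposability, \cite[Theorem 5.4.5]{Wa}; see also \cite{EJMR}) Let $X=X^{-1}\ni1$ be a definable subset of $G$ invariant under conjugation. Then for some $m$ there is a definable normal subgroup $K\subseteq X^m$ such that $X$ meets only finitely many cosets of $K$.
\end{enumerate}
\end{fact}

\begin{defn}
A definable subgroup $H$ of a definable group $G$ is \emph{co-stable} if the definable set $G/H$ is stable. We call $G$ \emph{stably connected} if all its co-stable subgroups have finite index.
\end{defn}

By Lemma \ref{stable}(1), co-stable subgroups are closed under finite intersections, and a co-stable subgroup of a co-stable subgroup is co-stable. Both notions depend only on the commensurability class. Quotients of stably connected groups are stably connected.

\begin{lemma}\label{component}
Let $G$ be a group of finite $\SU$-rank defined over a model $M$.
\begin{enumerate}
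\item Every definable normal subgroup $A$ of $G$ has a co-stable, stably connected subgroup $A^*$ which is normal in $G$.
\item Suppose that $G$ is stably connected, $g$ is generic in $G$ over $B\supseteq M$, and $\tp(\tau/B)$ is stable. Then $g\ind_B\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A co-stable subgroup $K$ of $A$ of least rank is stably connected, and it is commensurable with each $K^g$ for $g\in G$. By compactness the commensurability is uniform, so Schlichting's theorem applies.

(2) Otherwise apply Fact \ref{super}(3) to the family of all stable types, and then Fact \ref{super}(1). We get a definable subgroup $H$ of infinite index, a set $B'$ over which it is defined, and $g'$ generic over $B'$, such that $g'H$ is algebraic over $B'$ and realizations of stable types over $B'$. Thus $\tp(g'H/B')$ is stable. Given $a\in G$, we may assume that $g'\ind_{B'}a$. Then $h=ag'^{-1}$ is independent of $a$ over $B'$, and $aH=hg'H$ has stable type over $B'h$. By Lemma \ref{stable}(3), $\tp(aH/B')$ is stable. So $H$ is co-stable, a contradiction.
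\end{proof}

\section{Uniqueness of generic types}\label{sec:generic}

In this section $T$ is simple and $k$-dependent.

\begin{theorem}\label{unique}
Let $G$ be a type-definable group which is \emph{absolutely connected}, that is, $G=G^{00}_B$ for all $B$ over which $G$ is defined. Then $G$ has a unique generic type over any model over which it is defined.
\end{theorem}

\begin{proof}
Suppose that $p_0\neq p_1$ are generic types over a model $M_0$. Choose models $M_0\prec M_1\prec\cdots$ and elements $h_{n}\in G(M_{n})$ generic over $M_{n-1}$. For a finite set $S$ of positive integers, let $h_S$ be the product of the $h_i$, $i\in S$, in increasing order.

We claim that for every function $\varepsilon$ from the subsets of $\{1,\dots,n\}$ to $\{0,1\}$, there is $x$ generic over $M_n$ such that $h_Sx\models p_{\varepsilon(S)}$ for all $S$. This is clear for $n=0$. Let $\varepsilon$ be defined on the subsets of $\{1,\dots,n+1\}$. Apply the claim for $n$ to the functions $S\mapsto\varepsilon(S)$ and $S\mapsto\varepsilon(S\cup\{n+1\})$, and let $q$ and $q'$ be the types over $M_n$ of the two resulting elements. Since $G=G^{00}_{M_n}$, Fact \ref{simplegroups}(1) gives $x\models q$ with $x\ind_{M_n}h_{n+1}$ and $h_{n+1}x\models q'$. Moving $x$ over $M_nh_{n+1}$, we may assume that $x\ind_{M_n}M_{n+1}$. As $h_{S\cup\{n+1\}}=h_Sh_{n+1}$, this $x$ is as required.

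Take $\delta(x)\in p_1\setminus p_0$, and split $h_1,\dots,h_{km}$ into $k$ consecutive blocks of length $m$. By the claim, $\delta(y_0\cdots y_{k-1}x)$ cuts out every subset of the product of the blocks as $x$ varies. So this formula has the $k$-independence property.
\end{proof}

For example, by Fact \ref{super}(1) the theorem applies to every infinite definably simple group in a supersimple $k$-dependent theory, whatever its rank. To apply it to fields we use an observation which will be needed again in the next section.

\begin{lemma}\label{products}
Let $X$ be an uncountable subset of a division ring. For every $n$ there are $s_{j,i}\in X$, for $j<k$ and $i<n$, such that the products
$$s_{\bar\imath}=s_{k-1,i_{k-1}}\cdots s_{0,i_0}\qquad(\bar\imath\in n^k)$$
are linearly independent over the prime field.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $V$ be the span over the prime field of the products of length $k-1$. Choose $s_0,\dots,s_{n-1}\in X$ successively, with $s_i$ outside the countable set $(\sum_{l<i}s_lV)\cdot(V\setminus\{0\})^{-1}$. Then the $s_i$ are non-zero and the sum $\sum_is_iV$ is direct.
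\end{proof}

\begin{cor}\label{fields}
An infinite field or division ring $K$ definable in a simple $k$-dependent theory has a unique additive generic type over any model over which it is defined.
\end{cor}

\begin{proof}
We show that $(K,+)$ is absolutely connected. If not, some $K/K^{00}_B$ is a non-trivial compact abelian group in the logic topology. A non-trivial continuous character of it gives a homomorphism $\chi$ from $K$ onto a closed subgroup $U\neq0$ of $\mathbb{R}/\mathbb{Z}$, under which preimages of closed sets are type-definable. Fix disjoint closed sets $U_0,U_1\subseteq U$ with non-empty interior, and a formula $\delta$ separating their preimages.

Take $s_{\bar\imath}$ as in Lemma \ref{products}. Suppose that a character of $U^{n^k}$, given by integers $c_{\bar\imath}$, vanishes on the image of $x\mapsto(\chi(s_{\bar\imath}x))_{\bar\imath}$. Then $\chi$ vanishes on $(\sum c_{\bar\imath}s_{\bar\imath})K$, so all the $c_{\bar\imath}$ are zero in $K$, and the character is trivial. Hence the image is dense. It follows that $\delta(y_{k-1}\cdots y_0x)$ has the $k$-independence property, a contradiction.
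\end{proof}

\section{Stability modulo the FC-centre}\label{sec:structure}

In this section $T$ is supersimple and $k$-dependent, and all groups are definable and of finite $\SU$-rank.

\begin{lemma}\label{many}
An infinite stably connected group has unboundedly many definable subgroups of finite index.
\end{lemma}

\begin{proof}
Suppose that $G$ and all its definable subgroups of finite index are defined over a model $M$. By Fact \ref{super}(1), their intersection $G^0$ is absolutely connected. Let $g$ be generic in $G^0$ over $M$, and take $B$ and $c$ as in Fact \ref{super}(2). By Theorem \ref{unique}, $\tp(g/B)$ is stationary.

Any non-forking extension of $\tp(c/B)$ is the restriction of a non-forking extension of $\tp(gc/B)$. Since $c\in\acl(Bg)$, there are only finitely many of these over any set. All other extensions of $\tp(c/B)$ are algebraic. So $\tp(c/B)$ is stable by Fact \ref{count}. But $g$ is generic in $G$ over $B$ and forks with $c$, contradicting Lemma \ref{component}(2).
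\end{proof}

Call an infinite abelian group $A$ \emph{minimal} if each of its definable subgroups is finite or of finite index. An \emph{endogeny} of $A$ is a definable subgroup $s\leq A\times A$, viewed as a multi-valued map, whose domain has finite index and for which $s(0)$ is finite. Two endogenies are equivalent if their difference has finite image. The classes form a ring $D(A)$ under addition and composition. It is the endomorphism ring of $A$ in the category of definable abelian groups modulo finite groups. If $A$ is minimal, an endogeny with infinite image has finite kernel and image of finite index, so $D(A)$ is a division ring.

\begin{prop}\label{endo}
If $A$ is minimal and unstable, then $D(A)$ is bounded.
\end{prop}

\begin{proof}
No finite subgroup of $A$ is co-stable, so $A$ is stably connected. By Lemma \ref{many}, for some $m$ there is a definable subgroup $A_1$ of finite index in $A$ with an infinite uniformly definable family of subgroups of index $m$. Choose $m$ least possible. Then $m$ is a prime $p$. Otherwise, enlarge each member of the family to a subgroup of prime index in $A_1$. These enlargements are uniformly definable, so by minimality there are finitely many of them. One of them contains infinitely many members of the family, which contradicts minimality again.

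Replacing $A$ by $A_1$ does not change $D(A)$. So we may assume that there is an infinite uniformly definable family of homomorphisms $\chi_b:A\to\mathbb{Z}/p$. As $A/pA$ is infinite, the characteristic of $D(A)$ is $0$ or $p$.

Suppose that $D(A)$ is unbounded. Then some formula $\sigma(x,y;t)$ defines uncountably many inequivalent endogenies as $t$ varies. Fix $n$, choose $s_{j,i}$ among these by Lemma \ref{products}, and let $s_{\bar\imath}$ be the composite endogenies. Let $A_2$ be the intersection of their domains, and let $\Phi$ be the finite group $\sum_{\bar\imath}s_{\bar\imath}(0)$. For each non-zero $c\in\{0,\dots,p-1\}^{n^k}$, the element $\sum c_{\bar\imath}s_{\bar\imath}$ of $D(A)$ is non-zero, so
$$E_c=\Big\{\sum_{\bar\imath}c_{\bar\imath}y_{\bar\imath}\ :\ x\in A_2,\ y_{\bar\imath}\in s_{\bar\imath}(x)\Big\}$$
is a subgroup of finite index in $A$.

Infinitely many of the $\chi_b$ have the same restriction to $\Phi$, and only finitely many homomorphisms $A\to\mathbb{Z}/p$ vanish on $\bigcap_cE_c$. Hence some difference $\chi=\chi_b-\chi_{b'}$ vanishes on $\Phi$ but on no $E_c$. The maps $\chi\circ s_{\bar\imath}:A_2\to\mathbb{Z}/p$ are then well defined and linearly independent. So together they map $A_2$ onto $(\mathbb{Z}/p)^{n^k}$. As $n$ was arbitrary, the formula
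$$\exists y_0\dots y_k\ \Big(y_0=x\ \wedge\ \bigwedge_{j<k}\sigma(y_j,y_{j+1};t_j)\ \wedge\ \chi_b(y_k)=\chi_{b'}(y_k)\Big),$$
in the variables $(xbb';t_0,\dots,t_{k-1})$, has the $k$-independence property.
\end{proof}

For a group $H$ and an abelian group $A$, consider the definable homomorphisms to $A$ from definable subgroups of finite index in $H$. Identify two of them if they agree on a subgroup of finite index. The classes form an abelian group $\vHom(H,A)$.

\begin{lemma}\label{hom}
If $H$ is stably connected and $A$ is abelian, then $\vHom(H,A)$ is bounded.
\end{lemma}

\begin{proof}
For definable $A_1\leq A$, the kernel of $\vHom(H,A)\to\vHom(H,A/A_1)$ is $\vHom(H,A_1)$. An infinite definable subgroup of least rank is minimal. So by induction on the rank we may assume that $A$ is finite or minimal. If $A$ is stable, then every definable homomorphism to $A$ has co-stable kernel, and $\vHom(H,A)=0$.

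Let $A$ be minimal and unstable. Choose $r$ maximal such that some definable homomorphism $f$, from a subgroup of finite index in $H$ to $A^r$, has image of finite index. Let $g$ represent an element of $\vHom(H,A)$. By maximality of $r$ and minimality of $A$, the map $g$ takes finitely many values on $\ker f$. So $\{(f(h),g(h))\}$ is a multi-valued homomorphism from a subgroup of finite index in $A^r$ to $A$, with finitely many values at $0$. Its restrictions to the coordinate axes are $r$ endogenies. This defines an additive map $\vHom(H,A)\to D(A)^r$. It is injective: if all $r$ endogenies have finite image, then so does $g$, since the product of their domains has finite index in $A^r$. Now apply Proposition \ref{endo}.
\end{proof}

\begin{lemma}\label{action}
Let $A$ be a stably connected normal subgroup of $G$ such that $\FC(A)$ has finite index in $A$. Then $\FC(G)\cap A$ has finite index in $A$.
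\end{lemma}

\begin{proof}
Replacing $A$ by $\FC(A)$ and dividing by the finite group $\FC(A)'$, we may assume that $A$ is abelian. Let $G_1$ be the definable subgroup of those $g$ for which $C_A(g)$ has finite index in $A$. Elements in different cosets of $G_1$ induce different elements of $\vHom(A,A)$ by conjugation. By Lemma \ref{hom}, the index of $G_1$ is bounded, hence finite. Working over a model, take $g$ generic in $G_1$, and $a$ generic in $C_A(g)$ over $g$. Then $a$ is generic in $A$. Moreover $g\in C_G(a)$ is generic in $G$ over $a$, so $a\in\FC(G)$.
\end{proof}

\begin{prop}\label{abelian}
If $H$ is stably connected, then $\FC(H)$ has finite index in $H$.
\end{prop}

\begin{proof}
We use induction on $\SU(H)$, and may assume that $H$ is infinite. We first show that $\FC(H)$ is infinite. Suppose it is not.

Let $A$ be an infinite definable normal subgroup of infinite index. If $A$ is stable, then $C_H(a)$ is co-stable for each $a\in A$, as $a^H\subseteq A$. So $A\leq\FC(H)$. If $A$ is unstable, then the subgroup $A^*$ of Lemma \ref{component}(1) is infinite. By induction and Lemma \ref{action}, $\FC(H)\cap A^*$ is infinite. Both cases are impossible, so there is no such $A$.

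For $a\in H\setminus\FC(H)$ the set $X_a=a^H\cup(a^{-1})^H\cup\{1\}$ is infinite. By Fact \ref{super}(4), some $X_a^m$ contains an infinite definable normal subgroup, which must have finite index. By compactness there is one $m$ such that $m$ translates of $X_a^m$ cover $H$, for every $a\in H\setminus\FC(H)$. So every infinite normal subgroup of $H$ has index at most $m$. Hence $H$ has a smallest definable subgroup of finite index, contradicting Lemma \ref{many}.

Thus $\FC(H)$ is infinite. The conclusion is unaffected by passing to a definable subgroup of finite index or dividing by a finite normal subgroup. So by Lemma \ref{neumann} we may assume that $H$ has an infinite definable central subgroup $A$. By induction we may further assume that $H/A=\FC(H/A)$.

For $g\in H$, the subgroup $\{x:[x,g]\in A\}$ then has finite index, and $x\mapsto[x,g]$ is a homomorphism from it to $A$. This defines a homomorphism $H\to\vHom(H,A)$ with kernel $\FC(H)$. By Lemma \ref{hom}, the index of $\FC(H)$ is bounded, hence finite.
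\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $G^*$ be given by Lemma \ref{component}(1). By Proposition \ref{abelian} and Lemma \ref{action}, $\FC(G)$ contains a subgroup of finite index in $G^*$. As $G^*$ is co-stable, so is $\FC(G)$.
\end{proof}

\begin{cor}
A non-abelian definably simple group of finite $\SU$-rank in a supersimple $k$-dependent theory is stable, with all its induced structure.
\end{cor}

\begin{proof}
We may assume that $G$ is infinite. If $\FC(G)=G$, then $G'$ is a finite normal subgroup, so it is trivial and $G$ is abelian. Hence $\FC(G)=1$.
\end{proof}

\section{Collapse of the hierarchy}\label{sec:collapse}

In this section $T$ is supersimple, and is no longer assumed to be $k$-dependent. We fix a definable group $G$ of finite $\SU$-rank with definable normal subgroups $F\leq Z\leq G_0$ such that
\begin{equation}\tag{$*$}
F\text{ and }G/G_0\text{ are finite},\quad[Z,G_0]\leq F,\quad[F,G_0]=1,\quad G/Z\text{ is stable}.
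\end{equation}
Put $d=1$ if $F$ is trivial, and $d=2$ otherwise. We will show that the pure group $G$ is $d$-dependent.

Let $M$ be any model over which these groups are defined, and let
$$\St=\{e\in\M:\tp(e/M)\text{ is stable}\}.$$
This set need not be small. By Lemma \ref{stable}(1), it is algebraically closed and contains every $\St$-definable stable set. In particular it contains $G/Z$.

\begin{defn}
\begin{enumerate}
\item A \emph{frame} is a left coset $C\subseteq G^n$ of a definable subgroup $N\leq Z^n$.
\item A \emph{polynomial} on $C$ is a map $q:C\to\QZ$, with finite image and definable fibres, such that
\begin{equation}\label{quad}
q(xuv)=q(xu)+q(xv)-q(x)+b_q(u,v)\qquad(x\in C,\ u,v\in N)
\end{equation}
for some map $b_q:N\times N\to\QZ$ which is a homomorphism in each variable. If $d=1$, we require that $b_q=0$.
\item A \emph{level set in $C$} is a non-empty fibre of a finite tuple of polynomials on a frame $C'\subseteq C$, where $C'$ is a coset of a subgroup of finite index in $N$.
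\item For $a,a'\in G^n$, we write $a\sim a'$ if $a$ and $a'$ lie in the same $\St$-definable frames, and $q(a)=q(a')$ for every $\St$-definable polynomial $q$ on such a frame.
\end{enumerate}
\end{defn}

Each $b_q$ is definable and has finite image. Every $a\in G^n$ lies in the $\St$-definable frame $aZ^n$. Non-empty finite intersections of frames are frames, and so are coordinate projections of frames. We will see that $\sim$ is a back-and-forth system for the pure group.

\begin{lemma}\label{atomic}
If $a\sim a'$, then $a$ and $a'$ satisfy the same equations $x_i=x_j$ and $x_ix_j=x_l$.
\end{lemma}

\begin{proof}
The relation $\sim$ is preserved by permuting, repeating and omitting coordinates, since frames and polynomials can be pulled back to $aZ^n$. For equalities, use the frame $\{(x',x'):x'\in xZ\}$. Now let $xy=z$, and consider the $\St$-definable set
$$C=\{(x',y',z'):x'\in xZ,\ y'\in yZ,\ z'^{-1}x'y'\in F\}.$$
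It is the coset $(x,y,z)N$ of $N=\{u\in Z^3:w(u)\in F\}$, where $w(u)=u_3^{-1}u_1^yu_2$. The value of $z'^{-1}x'y'$ at $(x,y,z)u$ is $w(u)$. If $F=1$, we are done.

In general, commutators in $Z$ lie in $F$ and are central in $Z$. So $w(uv)$ is the product of $w(u)w(v)$ and some commutators between one of $u_1^y,u_2,u_3$ and one of $v_1^y,v_2,v_3$. Each such commutator is multiplicative in $u$ and in $v$. Hence $\chi(z'^{-1}x'y')$ is an $\St$-definable polynomial on $C$ for every $\chi\in\Hom(F,\QZ)$. These polynomials vanish simultaneously exactly when $x'y'=z'$.
\end{proof}

\begin{lemma}\label{level}
Let $C$ be a frame.
\begin{enumerate}
\item Every level set in $C$ has rank $\SU(C)$.
\item Only boundedly many level sets in $C$ are $\St$-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar q$ be a tuple of polynomials on $xN$, and put $f(u)=\bar q(xu)-\bar q(x)$. Work over a model containing $x$ and all parameters. Choose $h_1,h_2,\dots$ successively, with $h_j$ generic over its predecessors in the subgroup $\{h\in N:b_{\bar q}(h_i,h)=0\text{ for }i<j\}$, which has finite index. By \eqref{quad},
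$$f(h_{i+1}\cdots h_j)=f(h_{i+1})+\dots+f(h_j).$$
The values of $f$ lie in a finite group, so this is zero for some $i<j$. The product $h_{i+1}\cdots h_j$ is generic in $N$.

(2) Suppose otherwise, and let $B\supseteq M$ be a set over which $C$ is defined. By the Erd\H{o}s--Rado theorem, there are a formula $\theta$ and a $B$-indiscernible sequence $(\tau_i:i<\omega)$ in $\St$ such that the $\theta(x,\tau_i)$ define distinct level sets $Q_i$ in $C$. The symmetric difference $Q_0\triangle Q_1$ contains a level set in $C$ through each of its points. By (1) it has rank $\SU(C)$, so it does not fork over $B$. Hence some $x$ lies in $Q_{2i}\triangle Q_{2i+1}$ for all $i$. This contradicts Lemma \ref{stable}(2).
\end{proof}

In the next two proofs $\pi:G^{n+1}\to G^n$ is the projection omitting the last coordinate.

\begin{lemma}\label{project}
Let $C\subseteq G^{n+1}$ be an $\St$-definable frame, and let $\bar q$ be a finite tuple of $\St$-definable polynomials on $C$. If $x\in C$ and $\pi(x)\sim a'$, then there is $y\in C$ with $\pi(y)=a'$ and $\bar q(y)=\bar q(x)$.
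\end{lemma}

\begin{proof}
Write $C=xN$ and $N_0=N\cap\ker\pi$. Let $P$ be the finite group of polynomials generated by $\bar q$. Call $q\in P$ \emph{flat} if the left radical of $b_q$ on $N_0\times N_0$ has finite index in $N_0$. As $b_q$ has finite image, the right radical then has finite index too. Let $N_1\leq N_0$ be the intersection of the left and right radicals of all flat $q$. Since $N_1$ has finite index in $N_0$, we have:
\begin{equation}\label{flat}
\text{if }\{b_q(u,\cdot)|_{N_1}:u\in N_1\}\text{ is finite, then }q\text{ is flat.}
\end{equation}

For $y\in C$, let $P_y$ be the subgroup of those $q\in P$ which are constant on $yN_1$. Let $C_q=\{y\in C:q\in P_y\}$. If $C_q$ is non-empty, then $b_q$ vanishes on $N_1\times N_1$, so $q$ is flat by \eqref{flat}. By \eqref{quad}, $C_q$ is then a coset of
$$N_q=\{u\in N:b_q(u,N_1)=0\},$$
which contains $N_0$. So membership in $C_q$ depends only on whether the projection lies in the $\St$-definable frame $\pi(C_q)$. It follows that $P_y=P_x$ for every $y\in C$ with $\pi(y)=a'$.

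We first match the values of the polynomials in $P_x$. The subgroup
$$N'=\{u\in N:b_q(u,N_0)=0\text{ for all }q\in P_x\}$$
has finite index in $\bigcap_{q\in P_x}N_q$. So $C'=xN'$ is one of finitely many cosets of $N'$ in $\bigcap_{q\in P_x}C_q$, and is therefore $\St$-definable. Put $K=N'\cap N_0$. By \eqref{quad}, for each $q\in P_x$ there is a homomorphism $\lambda_q:K\to\QZ$ such that
$$q(yv)=q(y)+\lambda_q(v)\qquad(y\in C',\ v\in K).$$
If $\lambda_q=0$, then $q$ descends to an $\St$-definable polynomial on $\pi(C')$. As $\pi(x)\sim a'$, there is $y\in C'$ with $\pi(y)=a'$, and $q(y)=q(x)$ whenever $\lambda_q=0$. By duality for the finite group $P_x$, the character $q\mapsto q(x)-q(y)$ of $P_x$ equals $q\mapsto\lambda_q(v)$ for some $v\in K$. Replacing $y$ by $yv$, we have $q(y)=q(x)$ for all $q\in P_x=P_y$.

Now we move $y$ inside $yN_1$ to match the remaining values. The group $N_1$ is nilpotent, so it has a left invariant mean $\mu$. Write $e(t)=\exp(2\pi it)$ and $f_q(v)=e(q(yv)-q(x))$. By orthogonality of the characters of $P$, the function $|P|^{-1}\sum_{q\in P}f_q$ is the indicator of
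$$Y=\{v\in N_1:q(yv)=q(x)\text{ for all }q\in P\}.$$
If $q\in P_y$, then $f_q=1$. If $q\notin P_y$ is flat, then $f_q$ is a constant multiple of a non-trivial character of $N_1$, so $\mu(f_q)=0$. Suppose that $q$ is not flat. By \eqref{quad} and invariance, $|\mu(f_q)|=|\mu(f_q\cdot e(b_q(u,\cdot)))|$ for all $u\in N_1$. By \eqref{flat}, infinitely many distinct characters $e(b_q(u,\cdot))$ occur here, and they are orthonormal for $\mu$. Bessel's inequality gives $\mu(f_q)=0$ again. So $\mu(Y)=|P_y|/|P|>0$, and $Y$ is non-empty.
\end{proof}

\begin{prop}\label{qe}
If $a\sim a'$, then $a$ and $a'$ have the same type in the pure group $G$.
\end{prop}

\begin{proof}
Let $x\in G^{n+1}$ with $\pi(x)=a$. By Lemma \ref{atomic}, it is enough to find $x'\sim x$ with $\pi(x')=a'$. Let $C=xN$ be an $\St$-definable frame of least rank containing $x$, and put $N_0=N\cap\ker\pi$. We note that
\begin{equation}\label{minimal}
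\text{every $\St$-definable co-stable subgroup $L$ of $N$ has finite index.}
\end{equation}
Indeed, $C/L$ is an $\St$-definable stable set, so the frame $xL$ is $\St$-definable.

Let $\mathcal{Q}$ be the family of the fibres through $x$ of tuples of $\St$-definable polynomials, on $\St$-definable frames $C'$ with $x\in C'\subseteq C$. By the choice of $C$, these are level sets in $C$. So $\mathcal{Q}$ is bounded by Lemma \ref{level}(2). It is closed under finite intersections. For each $Q\in\mathcal{Q}$, the set $Q\cap\pi^{-1}(a')$ is non-empty by Lemma \ref{project}. It is then a level set in the coset $C\cap\pi^{-1}(a')$ of $N_0$, so it is generic there by Lemma \ref{level}(1).

Let $N_0^*$ be a co-stable, stably connected subgroup of $N_0$. Let $B\supseteq Ma'$ be a model over which $C$, $N_0^*$ and all $Q\in\mathcal{Q}$ are defined. By compactness there is
$$x'\in\bigcap\mathcal{Q}\quad\text{with}\quad\pi(x')=a'\quad\text{and}\quad\SU(x'/B)=\SU(N_0).$$
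Every $\St$-definable frame containing $x$ contains $x'$, and $\St$-definable polynomials on it agree at $x$ and $x'$. It remains to show that an $\St$-definable frame $C_1$ containing $x'$ contains $x$. We may assume that $C_1\subseteq C$. Write $C_1=x'L$, and let $\tau\in\St$ be its code.

The frame $\pi(C_1)$ contains $a'$, hence $a$. So $C\cap\pi^{-1}\pi(C_1)$ is an $\St$-definable frame containing $x$. It is a coset of $N_0L$, so $N_0L$ has finite index in $N$.

Let $\sigma$ be the code of the coset $x'N_0^*$. By additivity of the rank, $\SU(x'/B\sigma)=\SU(N_0^*)$. Choose $z$ in this coset with $z\ind_{B\sigma}x'$. Then $z^{-1}x'$ is generic in $N_0^*$ over $Bz$, and $\tp(\tau/Bz)$ is stable. By Lemma \ref{component}(2),
$$\SU(x'/B\sigma\tau)\geq\SU(z^{-1}x'/Bz\tau)=\SU(N_0^*).$$
But $x'$ lies in the $B\sigma\tau$-definable set $C_1\cap x'N_0^*$, a coset of $L\cap N_0^*$. Hence $L\cap N_0^*$ has finite index in $N_0^*$, and $L\cap N_0$ is co-stable in $N_0$.

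By the last two paragraphs, $N/L$ is a finite union of sets in definable bijection with the stable set $N_0/(L\cap N_0)$. By \eqref{minimal}, $L$ has finite index in $N$. Therefore $xL$ is $\St$-definable, so it contains $x'$. Thus $x\in x'L=C_1$.
\end{proof}

To pass from Proposition \ref{qe} to $d$-dependence, we need a witness to the $d$-independence property which does not interact with $\St$. Let $\Gamma$ be the ordered random $(d+1)$-partite hypergraph, with parts $P_0<\dots<P_d$ (see \cite[Section 4]{CPT}). A family $(a_g:g\in\Gamma)$ is \emph{$\Gamma$-indiscernible} over a set $B$ if the type over $B$ of each finite subfamily depends only on the quantifier-free type of its indices.

Fix a formula $\varphi(x_0,\dots,x_d)$. A \emph{cell} of such a family is a tuple $(a_{g_0},\dots,a_{g_d})$ with $g_j\in P_j$. We call the family an \emph{array} if $\varphi$ holds of a cell exactly when its indices form an edge. Call partial types $(r_0,\dots,r_d)$ \emph{rich} if for every $n$ and $E\subseteq n^{d+1}$ there are $a_{j,i}\models r_j$, for $j\leq d$ and $i<n$, such that $\varphi(a_{0,i_0},\dots,a_{d,i_d})$ holds exactly when $(i_0,\dots,i_d)\in E$. Compactness and \cite[Corollary 4.8]{CPT} give the following.

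\begin{fact}\label{array}
If $(r_0,\dots,r_d)$ is rich, then over any set there is a $\Gamma$-indiscernible array with $a_g\models r_j$ for all $g\in P_j$.
\end{fact}

\begin{theorem}\label{collapse}
Under the assumption $(*)$, the pure group $G$ is $d$-dependent.
\end{theorem}

\begin{proof}
Suppose that a formula $\varphi(x_0;x_1,\dots,x_d)$ in the language of groups has the $d$-independence property in $G$. By Fact \ref{array}, there is an array of tuples from $G$ which is $\Gamma$-indiscernible over $M$. Let $p_j$ be the common type over $M$ of the $a_g$ with $g\in P_j$. The model $M$ was arbitrary, so we may choose $M$ and the array so that $\sum_j\SU(p_j)$ is minimal.

\medskip\noindent\textbf{Claim.} \emph{If $a=(a_0,\dots,a_d)$ is a cell and $\tau\in\St$, then $a\ind_M\tau$.}
\medskip

It is enough to show that each $a_j$ is independent over $M$ from $\tau$ together with the other coordinates. To simplify notation let $j=0$, and put $B=Ma_1\dots a_d$. Let $r(x_0,t)=\tp(a_0\tau/B)$.

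Viewing $t$ as a dummy variable of $\varphi$, the tuple $(r,p_1,\dots,p_d)$ is rich. Indeed, any finite pattern occurs in $\Gamma$ on vertices different from the indices of $a_1,\dots,a_d$, and we can require that each vertex $g$ used in $P_0$ forms an edge with those indices if and only if the index of $a_0$ does. Then $a_g\equiv_Ba_0$, so $a_g$ extends to a realization of $r$.

Take a $\Gamma$-indiscernible array over $B$ for these types, with entries $a'_g\tau_g$ for $g\in P_0$ and $a'_g$ otherwise. Let $\Delta\subseteq P_1\cup\dots\cup P_d$ be finite, and let $B_\Delta=B\cup\{a'_h:h\in\Delta\}$. The sequence $(\tau_g:g\in P_0)$ is indiscernible. Every type over $B_\Delta$ realized in it is realized infinitely often, as every quantifier-free type over $\Delta$ realized in $P_0$ is. By Lemma \ref{stable}(2), all the $\tau_g$ have the same type over $B_\Delta$.

So we can apply to each pair $a'_g\tau_g$ separately an automorphism over $B_\Delta$, in such a way that all the $\tau_g$ become equal. This does not change the truth values of $\varphi$ on cells with the other indices in $\Delta$. One more automorphism, over $B$, makes the common value $\tau$. Hence $(\tp(a_0/B\tau),p_1,\dots,p_d)$ is rich. Apply Fact \ref{array} over a model containing $B\tau$. By minimality we get $\SU(a_0/B\tau)=\SU(a_0/M)$, which proves the claim.

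\medskip
Cells on edges all have the same type over $M$. By the claim and Lemma \ref{stable}(4), they all have the same type over $\St$. The same holds for cells on non-edges.

Choose two vertices in each $P_j$, giving cells $a^S$ for $S\subseteq\{0,\dots,d\}$, where $a^S$ uses the second vertex of $P_j$ exactly when $j\in S$. We can do this so that $a^+=a^{\{0,\dots,d\}}$ is the only one of these cells on a non-edge. Let $C=a^\emptyset N$ be an $\St$-definable frame, and let $q$ be an $\St$-definable polynomial on it. Since $d\geq1$, each $a^{\{j\}}$ is on an edge, so $u_j=(a^\emptyset)^{-1}a^{\{j\}}$ lies in $N$. As $a^S=a^\emptyset\prod_{j\in S}u_j$, we get $a^+\in C$. By \eqref{quad},
$$q(a^S)=q(a^\emptyset)+\sum_{j\in S}\big(q(a^{\{j\}})-q(a^\emptyset)\big)+\sum_{i<j,\ i,j\in S}b_q(u_i,u_j).$$
No non-zero term on the right involves all $d+1$ indices, so $\sum_S(-1)^{|S|}q(a^S)=0$. All the values other than $q(a^+)$ equal $q(a^\emptyset)$, hence so does $q(a^+)$.

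Exchanging edges and non-edges shows that every $\St$-definable frame containing $a^+$ contains $a^\emptyset$. So $a^\emptyset\sim a^+$. But $\varphi$ holds of $a^\emptyset$ and fails of $a^+$, contradicting Proposition \ref{qe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Take $F\leq Z\leq G_0$ as in Lemma \ref{neumann}. By Theorem \ref{main}(1), $G/Z$ is stable, so $(*)$ holds. By Theorem \ref{collapse} the pure group $G$ is $2$-dependent. Condition $(*)$ also holds for $G/F$ with the subgroups $1\leq Z/F\leq G_0/F$. Hence the pure group $G/F$ is NIP. Its theory is also simple, so it is stable.
\end{proof}

Theorem \ref{collapse} does not use $k$-dependence, so we obtain a characterization.

\begin{cor}
Let $G$ be a pure group whose theory is supersimple of finite $\SU$-rank. The following are equivalent.
\begin{enumerate}
\item $G$ is $k$-dependent for some $k$.
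\item $G$ is $2$-dependent.
\item The interpretable set $G/\FC(G)$ is stable in $G$.
\end{enumerate}
In particular, if $G$ interprets the random $3$-hypergraph, then it has the $k$-independence property for every $k$.
\end{cor}

The random $3$-hypergraph is $3$-dependent and has $\SU$-rank $1$. So no way of interpreting structures in pure groups preserves both $3$-dependence and finiteness of the $\SU$-rank. We do not know if the same is true for burden, since our proofs depend on the independence theorem.

\begin{problem}
Is every $k$-dependent pure group of finite burden $2$-dependent?
\end{problem}

In infinite rank, Mekler's groups show that non-generic sets can carry arbitrary structure. Theorem \ref{unique} suggests that generic types are more constrained.

\begin{problem}
Let $G$ be a definable group in a supersimple $k$-dependent theory. Does $G$ have a definable nilpotent normal subgroup $N$ such that the generic types of $G/N$ over models are stationary?
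\end{problem}

\end{document}
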